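\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\title[Approximation on sets with tangents]
{Approximation on sets with tangents in $\C^n$, and a Cantor set of
finite length with a large hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carleman's approximation theorem holds on every closed subset of $\C^n$ which
has vanishing first \v{C}ech cohomology and a tangent line at almost every
point. Neither connectedness nor locally finite length is needed. Finite
length cannot take the place of the tangents: there is a Cantor set of finite
length in $\C^2$ whose polynomial hull contains a ball.
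\end{abstract}

\maketitle\noindent
{\bf AMS subject classification numbers.} Primary: 32E30. Secondary: 32E20, 28A75.\\
{\bf Key words:} Tangential approximation, polynomial hull, finite length.

\section{Introduction}

In 1927 Carleman \cite{C} discovered that the real axis $\Gamma=\R$ has the
following property. Whenever $f$ and $\epsilon$ are continuous on $\Gamma$
and $\epsilon>0$, some entire function $g$ satisfies
$$|f(z)-g(z)|<\epsilon(z),\qquad z\in\Gamma.$$
A closed set $\Gamma\subset\C^n$ with this property is called a \emph{set of
tangential approximation}. Alexander \cite{Al1} showed that piecewise smooth
arcs going to infinity are such sets. Gauthier and Zeron
\cite[Theorem 2]{GZ} proved the same for every closed \emph{connected} set of
\emph{locally finite length} with $\check H^1(\Gamma)=0$. Later work
\cite{MOW,MW,AG} deals mainly with totally real sets and their unions. As far
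as we know, the theorem of Gauthier and Zeron has remained the best one for
unbounded curves and trees without smoothness.

Here we remove both of the emphasized hypotheses and keep only one of their
joint consequences, the existence of tangents almost everywhere
(Theorem~\ref{main}). Even the tangents may be missing on a purely
unrectifiable set of $\sigma$-finite length. The result applies to every
one-dimensional Ahlfors regular closed set with $\check H^1=0$, and to every
arc going to infinity which can be covered by countably many rectifiable
curves.

One would like to go further and simply delete the word ``connected'' from the
theorem of Gauthier and Zeron. We prove that this is impossible, by
constructing a Cantor set of finite length in $\C^2$ whose polynomial hull
contains a ball (Theorem~\ref{cantor}). This set is rectifiable in the sense
of measure theory, so tangents cannot be weakened to approximate tangents in
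Theorem~\ref{main}.

By \emph{length} and \emph{area} we mean Hausdorff measure of dimension one
and two. ``Almost every point'' of a set in $\C^n$ refers to length. A set
$A$ has a \emph{tangent} at $x\in A$ if there is a real line $\ell$ through
$x$ with $\dist(y,\ell)=o(|y-x|)$ as $y\to x$ in $A$. A set is \emph{purely
unrectifiable} if it meets each rectifiable curve in a set of length zero.
We say that $A$ has \emph{enough tangents} if the points at which it has no
tangent lie in a purely unrectifiable Borel set of $\sigma$-finite length.
This property is local and passes to subsets. It implies that $A$ has
$\sigma$-finite length \cite[Lemma 15.13]{M}, and hence zero area. We write
$\widehat K$ for the polynomial hull of a compact set $K$. The \v{C}ech group
$\check H^1(\Gamma)$, with integer coefficients, vanishes exactly when every
zero-free continuous function on $\Gamma$ has a continuous logarithm.

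\section{The Alexander-Stolzenberg theorem without connectedness}

The hull of a smooth curve was described by Stolzenberg \cite{S2}, after work
of Wermer and Bishop, and that of a continuum of finite length by Alexander
\cite{Al2}. Relative versions are given in \cite{GZ,IS}. Dinh \cite{D}
replaced connectedness by the existence of tangents almost everywhere, for
compact sets of finite length; see also \cite{DL}. The next theorem allows
infinite length, a purely unrectifiable part, and an arbitrary polynomially
convex part.

\begin{theorem}\label{hull}
Let $X\subset K$ be compact subsets of $\C^n$. Suppose that $X$ is
polynomially convex or empty, and that $K\setminus X$ has enough tangents.
\begin{description}
\item[A] The set $\widehat K\setminus K$ is empty or a pure one-dimensional
analytic subset of $\C^n\setminus K$.
\item[B] A polynomial which has a continuous logarithm on $K$ has no zero on
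$\widehat K$.
\end{description}
\end{theorem}

The proof follows the method of \cite{S2,Al2,D}: we project by a polynomial
and cross from one complementary component of the image to the next. The main
point is that only almost every slice of $K$ has to be finite, and the number
of its points need not be integrable.

We use three standard facts \cite[Chapters 9 and 11]{AW}. Let $K$ be any
compact set, $f$ a polynomial, and $\Omega$ a component of $\C\setminus f(K)$.
Put $F_\lambda=\widehat K\cap f^{-1}(\lambda)$.
\begin{enumerate}
\item[(a)] (Rossi) If $M\subset\widehat K\setminus K$ is compact, the maximum
modulus on $M$ of a polynomial is attained on the boundary of $M$ relative to
$\widehat K$.
\item[(b)] For a polynomial $g$ and $m\geq2$, let $d_{g,m}(\lambda)$ be the
maximum of $\prod_{i<j}|g(x_i)-g(x_j)|$ over $x_1,\dots,x_m\in F_\lambda$, or
zero if $F_\lambda$ is empty. Then $\log d_{g,m}$ is subharmonic or
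identically $-\infty$ on $\Omega$.
\item[(c)] (Bishop) If $\sup_{\lambda\in\Omega}\#F_\lambda<\infty$, then
$\widehat K\cap f^{-1}(\Omega)$ is empty, or it is a pure one-dimensional
analytic subset of $f^{-1}(\Omega)$ which $f$ maps onto $\Omega$ as a finite
branched covering.
\end{enumerate}
We call $\Omega$ \emph{good} if the hypothesis of (c) holds. The unbounded
component is good, because the fibres over it are empty.

\begin{lemma}\label{poly}
Let $X$ be compact and polynomially convex, $A$ a $\sigma$-compact set of zero
area, $N$ a purely unrectifiable Borel set of $\sigma$-finite length, and
$p\notin X\cup A$. There is a polynomial $f$ without zeros on $A$ such that
$f(p)=0$, $\Re f<-1$ on $X$, and $\Re f(N)$ has measure zero in $\R$.
\end{lemma}

\begin{proof}
Take a polynomial $h$ with $h(p)=0$ and $\Re h<-2$ on $X$, and put
$\Phi(z)=(z-p,h(z))\in\C^{n+1}$. Let $f=\ell\circ\Phi$, where $\ell$ is a
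complex linear form so close to the last coordinate that $\Re f<-1$ on $X$.

Since $\Phi$ is locally bi-Lipschitz, $\Phi(N)$ is purely unrectifiable and of
$\sigma$-finite length. By the Besicovitch-Federer projection theorem
\cite[Theorem 18.1]{M}, $\Re\ell(\Phi(N))$ is a null set for almost every
$\ell$.

Next, $0\notin\Phi(A)$. Suppose $\ell$ vanishes at a point of $\Phi(A)$ whose
$k$-th coordinate is not zero. When the other coefficients of $\ell$ are
fixed, its $k$-th coefficient then lies in a locally Lipschitz image of a set
of zero area. By Fubini's theorem, almost every $\ell$ is zero-free on
$\Phi(A)$.
\end{proof}

Now let $X$ and $K$ be as in Theorem~\ref{hull}, and fix
$p\in\widehat K\setminus K$. Apply Lemma~\ref{poly} with $A=K\setminus X$ and
with $N$ containing the points of $K\setminus X$ that have no tangent. Put
$L=f(K)$, so that $0\notin L$. For $\lambda\in\C$ and a positive integer $j$,
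consider the open cones
$$C^\pm(\lambda,j)=\{\lambda+x\pm iy:\ j|x|<y<1/j\}.$$

\begin{lemma}\label{slice}
For almost every $t>-1$ the set $K_t=K\cap\{\Re f=t\}$ is finite, and for each
$\lambda\in f(K_t)$ there is a $j$ such that both cones $C^\pm(\lambda,j)$ are
disjoint from $L$.
\end{lemma}

\begin{proof}
Write $u=\Re f$. Let $Z$ be the set of $x\in K\setminus X$ at which $K$ has a
tangent along which $du_x$ vanishes. For $x\in Z$ we have
$u(y)-u(x)=o(|y-x|)$ as $y\to x$ in $K$. Let $Z'\subset Z$ have finite length
$l$, and let $\eta>0$. Then $Z'$ is the increasing union of the sets
$$Z'_k=\{x\in Z':\ |u(y)-u(x)|\leq\eta|y-x|\text{ for all }y\in K
\text{ with }|y-x|\leq1/k\}.$$
Each $u(Z'_k)$ has outer measure at most $\eta l$, and hence so does $u(Z')$.
As $Z$ has $\sigma$-finite length, $u(Z)$ is a null set.

Let $t>-1$ lie outside $u(Z)\cup u(N)$. Each $x\in K_t$ has a tangent along
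which $du_x\neq0$. So there are $c,c'>0$ such that
$$|u(y)-t|\geq c|y-x|\geq c'|f(y)-f(x)|\qquad\text{for }y\in K\text{ near }x.$$
Thus the compact set $K_t$ is discrete, and therefore finite. If $y\in K$ and
$f(y)$ is near $\lambda\in f(K_t)$, then $y$ is near one of the finitely many
points of $K\cap f^{-1}(\lambda)$. The displayed inequality then keeps $f(y)$
out of the cones when $j$ is large.
\end{proof}

\begin{lemma}\label{cross}
Let $\Omega^-$ and $\Omega^+$ be components of $\C\setminus L$, and fix $j$.
Let $E\subset L\cap\{\Re\lambda>-1\}$ be a set such that $\Re E$ has positive
outer measure and $C^\pm(\lambda,j)\subset\Omega^\pm$ for all $\lambda\in E$.
If $\Omega^-$ is good, then so is $\Omega^+$.
\end{lemma}

\begin{proof}
The cone conditions pass to the closure of $E$. We may therefore assume that
$E$ is compact and has diameter less than $1/(2j^2)$. No point of $E$ lies in
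a cone of another, so $E$ lies on the graphs of both $j$-Lipschitz functions
$$\varphi^+(x)=\min_{\lambda\in E}\big(\Im\lambda+j|x-\Re\lambda|\big),\qquad
\varphi^-(x)=\max_{\lambda\in E}\big(\Im\lambda-j|x-\Re\lambda|\big).$$
Let $[a,b]$ be the convex hull of $\Re E$. The Lipschitz domains
$$D^\pm=\{x+iy:\ a<x<b,\ 0<\pm(y-\varphi^\pm(x))<1/(2j)\}$$
are covered by the corresponding cones. Hence $D^\pm\subset\Omega^\pm$, and
$E\subset\partial D^\pm$. On $\partial D^\pm$, length and harmonic measure
have the same null sets, by the theorem of F. and M. Riesz.

We first show that $F_\lambda$ is finite for almost every $\lambda\in E$. By
(c), the elementary symmetric functions of the values of any coordinate on
$F_\zeta$, counted with multiplicity, are bounded holomorphic functions of
$\zeta\in D^-$. By Fatou's theorem they have vertical limits at almost every
$\lambda\in E$. For such $\lambda$, the fibres $F_{\lambda-iy}$ have only
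finitely many cluster points as $y\downarrow0$. Let $Q$ consist of these
cluster points and the points of $K\cap f^{-1}(\lambda)$. By
Lemma~\ref{slice}, $Q$ is finite for almost every $\lambda\in E$.

Suppose that $Q$ is finite and that there is a point
$q\in F_\lambda\setminus Q$. Choose a polynomial $g$ with $g(q)=1$ and $g=0$
on $Q$, and put
$$M=\{x\in\widehat K:\ |g(x)|\geq1/2,\ |f(x)-\lambda|\leq r\}.$$
For small $r>0$, the set $M$ misses $K$, and $f(M)$ misses the ray
$\{\lambda-iy:y>0\}$. Using the principal square root, define
$$e(\zeta)=\exp\big(-\sqrt{-i(\zeta-\lambda)}\,\big),\qquad\zeta\in f(M).$$
Then $e(\lambda)=1$, and $|e|<1$ at all other points. The function $e$ is a
uniform limit of polynomials on $f(M)$: shift the cut slightly downwards and
apply Runge's theorem. On the relative boundary of $M$ we have $|g|=1/2$ or
$|f-\lambda|=r$. So for large $k$ the function $g\cdot(e\circ f)^k$ has
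modulus at most $1/2$ there, while its value at $q$ is $1$. This contradicts
(a). Thus $F_\lambda\subset Q$.

It follows that, for some $m\geq2$, we have $\#F_\lambda<m$ on a subset of $E$
of positive outer length. For every polynomial $g$, the function $d_{g,m}$ is
bounded and upper semicontinuous on $\C$. It vanishes on a Borel subset of
$\partial D^+$ of positive harmonic measure. By (b) it vanishes identically on
$D^+$, and then on $\Omega^+$. Since $g$ is arbitrary, $\#F_\lambda<m$ for all
$\lambda\in\Omega^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
Let $\Omega$ be the component of $\C\setminus L$ containing $0$, and suppose
it is not good. For almost every small real $t$, the line $\Re\lambda=t$ meets
$L$ in a finite set, all of whose points have cones as in Lemma~\ref{slice}.
Going upwards, this line starts in the unbounded component and later enters
$\Omega$. So at some point of $L$ it passes from a good component $\Omega^-$
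to a component $\Omega^+$ which is not good. There are only countably many
triples $(\Omega^-,\Omega^+,j)$, so one of them occurs for a set of $t$ of
positive outer measure. This contradicts Lemma~\ref{cross}. Hence $\Omega$ is
good, and by (c) the hull is analytic of pure dimension one near $p$. This
proves \textbf{A}.

Part \textbf{B} is now the argument principle, as in \cite{S1}. Let
$V=\widehat K\setminus K$, and let $h$ be a polynomial with a logarithm on
$K$. The logarithm extends holomorphically to a neighbourhood $U$ of $K$. The
zeros of $h$ on $V$ form a compact analytic set, so they are finite in number.
Take $\chi\in\mathcal C_0^\infty(U)$ equal to $1$ near $K$. By the residue
formula, the number of these zeros, with multiplicities, is the modulus of
$$\frac1{2\pi i}\int_V\frac{dh}h\wedge d\chi
=\frac1{2\pi i}\int_Vd(\log h\;d\chi).$$
This is zero by Stokes' theorem, since $d\chi$ has compact support in
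$\C^n\setminus K$.
\end{proof}

For totally disconnected sets, a category argument allows countable unions.

\begin{corollary}\label{td}
Let $S$ be a totally disconnected compact set which is a countable union of
compact sets with enough tangents. Then $X\cup S$ is polynomially convex for
every polynomially convex compact set $X$.
\end{corollary}

\begin{proof}
Call a compact set $T$ \emph{negligible} if $X\cup T'$ is polynomially convex
for all polynomially convex compact sets $X$ and all compact $T'\subset T$. A
finite union of negligible sets is negligible.

Suppose first that $S$ has enough tangents, and let $p\notin X\cup S$. Take
$f$ from Lemma~\ref{poly} with $A=S$. Split $S$ into finitely many disjoint
compact sets, so small that $f$ has a logarithm on each of them and $\Re f<0$
on those which meet $X$. Then $f$ has a logarithm on $X\cup S$, and
Theorem~\ref{hull}.B shows that $p$ is not in the hull of $X\cup S$. The same
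argument applies to compact subsets of $S$, so $S$ is negligible.

In general, let $U$ be the union of all negligible subsets of $S$ which are
open and closed in $S$. It suffices to prove that $S'=S\setminus U$ is empty.
If not, Baire's theorem gives an open and closed set $T\subset S$ such that
$T\cap S'$ is non-empty and has enough tangents. Let $T'\subset T$ be compact,
let $X$ be polynomially convex, and let $p\notin X\cup T'$. By the first case,
$X\cup(T'\cap S')$ is polynomially convex. It therefore has a polynomially
convex compact neighbourhood $X'$ which omits $p$. The compact set
$T'\setminus\operatorname{int}X'$ lies in $U$, so it is negligible. Hence
$X'\cup T'$ is polynomially convex, contains $X\cup T'$, and omits $p$. This
shows that $T$ is negligible, and so $T\subset U$, a contradiction.
\end{proof}

\section{Approximation on unbounded sets}

The hull $\widehat\Gamma$ of a closed set $\Gamma$ is the union of the hulls
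of its compact subsets. We write $\Gamma_R=\Gamma\cap\{|z|\leq R\}$. For sets
of zero area, approximation is known to reduce to a question about hulls.

\begin{proposition}[Gauthier-Zeron, Magnusson-Wold]\label{crit}
A closed set $\Gamma\subset\C^n$ of zero area is a set of tangential
approximation if and only if $\widehat\Gamma=\Gamma$ and
$\widehat{D\cup\Gamma}\setminus\Gamma$ is bounded for every closed ball $D$.
\end{proposition}

The sufficiency is \cite[Proposition 5]{GZ} together with the remark which
follows it. The necessity of the second condition is \cite[Theorem 1.2]{MW}.
The first is necessary because a compact set on which polynomials are dense in
the continuous functions is polynomially convex.

\vspace{3mm}\textbf{Definition}. A closed set $\Gamma\subset\C^n$ is
\emph{admissible} if it contains a closed totally disconnected set $S$ such
that $\Gamma\setminus S$ has enough tangents and $S$ is a countable union of
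compact sets with enough tangents.
\vspace{3mm}

Admissible sets have zero area. Taking $S=\emptyset$, we see that every closed
set with a tangent at almost every point is admissible.

\begin{theorem}\label{main}
Every admissible set $\Gamma\subset\C^n$ with $\check H^1(\Gamma)=0$ is a set
of tangential approximation by entire functions.
\end{theorem}

In \cite{GZ}, hulls are controlled at infinity through the fact that $\Gamma$
meets almost every sphere in a finite set and is a union of dendrites. We use
instead the following purely topological lemma. Its proof is Gray's argument
for towers of countable groups \cite{Gr}.

\begin{lemma}\label{ML}
Let $\Gamma$ be closed with $\check H^1(\Gamma)=0$, and let $r>0$. There is an
$R_0\geq r$ such that, for every continuous $m:\Gamma_{R_0}\to\Z$ and every
$R\geq R_0$, the restriction of $m$ to $\Gamma_r$ extends to a continuous
function $\Gamma_R\to\Z$.
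\end{lemma}

\begin{proof}
Otherwise there are radii $r\leq R_1<R_2<\cdots$ tending to infinity, and
continuous functions $m_k:\Gamma_{R_k}\to\Z$ whose restrictions to $\Gamma_r$
have no continuous integer-valued extension to $\Gamma_{R_{k+1}}$. Extend
$m_k$ to a continuous real function $h_k$ on $\Gamma$. For any set $\sigma$ of
positive integers, the product $\prod_{k\in\sigma}\exp(2\pi ih_k)$ is locally
finite on $\Gamma$ and equals $1$ on $\Gamma_r$. By hypothesis it has the form
$\exp(2\pi il_\sigma)$ with $l_\sigma$ real and continuous.

A compact metric space carries only countably many continuous integer-valued
functions. Hence $l_\sigma=l_\tau$ on $\Gamma_r$ for some $\sigma\neq\tau$.
Let $k$ be the least integer belonging to just one of these sets, say to
$\sigma$. Then $h_k-l_\sigma+l_\tau$ is integer-valued on $\Gamma_{R_{k+1}}$
and equals $m_k$ on $\Gamma_r$. This is a contradiction.
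\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be empty or a closed ball $\{|z|\leq r\}$, and put
$K_R=D\cup\Gamma_R$. By Corollary~\ref{td}, the set $X=D\cup(S\cap\Gamma_R)$
is polynomially convex. Since $K_R\setminus X$ has enough tangents,
Theorem~\ref{hull} applies to $K_R$.

If $p\notin\Gamma$, Lemma~\ref{poly} gives a polynomial which vanishes at $p$
and nowhere on $\Gamma$. It has a logarithm on $\Gamma$, so
$p\notin\widehat{\Gamma_R}$ for all $R$ by Theorem~\ref{hull}.B. Thus
$\widehat\Gamma=\Gamma$.

Now let $D=\{|z|\leq r\}$. Take $R_0$ from Lemma~\ref{ML}, and let $X_0$ be
the hull of $K_{R_0}$. Suppose $p\notin\Gamma\cup X_0$. Lemma~\ref{poly} gives
a polynomial $f$ with $f(p)=0$, with $\Re f<-1$ on $X_0$, and without zeros on
$\Gamma$. It has a logarithm $l_0$ on $X_0$ and a logarithm $l_1$ on $\Gamma$.
The function $(l_0-l_1)/2\pi i$ is integer-valued on $\Gamma_{R_0}$. For
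$R\geq R_0$, extend its restriction to $\Gamma_r$ to a continuous
$m:\Gamma_R\to\Z$. The function $l_0$ on $D$ and the function $l_1+2\pi im$ on
$\Gamma_R$ agree on $D\cap\Gamma_R=\Gamma_r$. Together they form a logarithm
of $f$ on $K_R$, whence $p\notin\widehat{K_R}$.

We have shown that $\widehat{D\cup\Gamma}\setminus\Gamma\subset X_0$.
Proposition~\ref{crit} completes the proof.
\end{proof}

\begin{corollary}\label{cases}
A closed set $\Gamma\subset\C^n$ with $\check H^1(\Gamma)=0$ is a set of
tangential approximation in each of the following cases.
\begin{enumerate}
\item[(i)] $\Gamma$ has a tangent at almost every point.
\item[(ii)] $\Gamma$ has locally finite length, and for each $R$ there is a
$c>0$ such that $\Gamma\cap B(x,r)$ has length at least $cr$ whenever
$x\in\Gamma_R$ and $0<r<c$.
\item[(iii)] $\Gamma$ is an arc going to infinity, that is, the image of $\R$
under a proper embedding, and it is covered by countably many rectifiable
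curves and compact sets of length zero.
\end{enumerate}
\end{corollary}

\begin{proof}
We check admissibility, which is clear in case (i).

In case (ii), $\Gamma$ is covered by countably many $\mathcal C^1$ arcs and a
purely unrectifiable Borel set of $\sigma$-finite length
\cite[Chapter 15]{M}. Let $\gamma$ be one of these arcs. At almost every
$x\in\Gamma\cap\gamma$, the length of $(\Gamma\setminus\gamma)\cap B(x,r)$ is
$o(r)$ \cite[Theorem 6.2]{M}. Let $\ell$ be the tangent of $\gamma$ at such a
point. Suppose that $y_k\to x$ in $\Gamma\setminus\{x\}$ and
$\dist(y_k,\ell)\geq2\eta|y_k-x|$ with $\eta>0$. For large $k$, the ball
$B(y_k,\eta|y_k-x|)$ misses $\gamma$ and contains length at least
$c\eta|y_k-x|$ of $\Gamma$, which is impossible. So $\ell$ is a tangent of
$\Gamma$, and $\Gamma$ has enough tangents.

A closed connected set with more than one point satisfies the lower bound in
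(ii). In particular, rectifiable curves have enough tangents. In case (iii),
let $S$ be the set of points having no neighbourhood in $\Gamma$ with enough
tangents. It is closed, and by Baire's theorem it is nowhere dense in
$\Gamma$. Since $\Gamma$ is an arc, $S$ is totally disconnected, and $\Gamma$
is admissible.
\end{proof}

The theorem of Gauthier and Zeron is the connected case of (ii). In that case
it suffices to assume that $\Gamma$ contains no simple closed curve: every
compact subset then lies in a dendrite \cite[Lemma 6]{GZ}, and logarithms on
an increasing sequence of dendrites agree once they agree at one point.

Case (iii) contains the image of every proper injective differentiable map
$\R\to\C^n$, however wild the derivative, because such a map is Lipschitz on
each of countably many sets covering $\R$. For comparison, the arcs in
\cite[Proposition 4]{GZ} are locally rectifiable off a discrete set, and Izzo
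and Stout \cite{IS} obtain polynomial convexity for compact arcs which are
locally rectifiable off a closed set of length zero.

Without the cohomological hypothesis we get a necessary and sufficient
condition. An \emph{analytic curve bounded by} a set $A$ is a non-empty
bounded pure one-dimensional analytic subset of $\C^n\setminus K$, where $K$
is some compact subset of $A$.

\begin{corollary}
An admissible set $\Gamma$ is a set of tangential approximation if and only if
it bounds no analytic curve and, for each closed ball $D$, all analytic curves
bounded by $D\cup\Gamma$ lie in a single bounded set.
\end{corollary}

\begin{proof}
A curve $V$ bounded by a compact set $K$ lies in $\widehat K$, by the maximum
principle. Moreover $V\setminus\Gamma$ is dense in $V$, because $\Gamma$ has
zero area. Conversely, Theorem~\ref{hull}.A shows that
$\widehat{K_R}\setminus K_R$ is empty or a curve bounded by $D\cup\Gamma$,
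also when $D=\emptyset$. So the two conditions are those of
Proposition~\ref{crit}.
\end{proof}

\section{A Cantor set of finite length with a large hull}

Alexander \cite{Al3} found a compact set of finite length in $\C^2$ whose hull
is not analytic. This does not decide whether finite length and
$\check H^1=0$ together force polynomial convexity. Cantor sets whose hulls
have interior points go back to Vitushkin \cite{V}, and J\"oricke \cite{J1}
constructed some of Hausdorff dimension one. We know of no earlier example of
finite length. The length cannot be made zero, since compact sets of length
zero are polynomially convex \cite[Theorem 1.6.2]{St}.

\begin{theorem}\label{cantor}
There is a Cantor set $Y\subset\C^2$ of finite length whose polynomial hull
contains a ball. Apart from a subset of length zero, $Y$ lies on countably
many real-analytic curves.
\end{theorem}

We first construct a set $G$ of finite length whose hull has interior points.
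Then we cut $G$ into small pieces, bridging each cut by the hull of a small
copy of $G$, and repeat. Replacing parts of a set by smaller sets whose hulls
cover them is a known device \cite{V,J2}. From Alexander's example we take the
idea, which rests on a construction of Beurling, of making many analytic
curves share one boundary circle by means of a function tending to zero on
that circle. The product in the next lemma is of the type studied in
\cite{BES}.

\begin{lemma}\label{psi}
There are a meromorphic function $\psi$ on the unit disc, a constant $C$, and
pairwise disjoint closed discs $\Delta_j\subset\{1/2<|\zeta|<1\}$ with centres
$b_j$ and radii $c_j$, such that $|b_j|\to1$, $\sum c_j<\infty$, and:
\begin{enumerate}
\item $\psi$ has no zeros, and no poles other than the $b_j$;
\item $|\psi(\zeta)|\leq Cc_j^2/|\zeta-b_j|$ on $\Delta_j$;
\item $\psi(\zeta)\to0$ as $|\zeta|\to1$ outside $\bigcup\Delta_j$.
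\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho_k=\exp(-2^{-k})$ and
$$\frac1{\psi(\zeta)}=\prod_{k\geq1}\Big(1-(\zeta/\rho_k)^{8^k}\Big).$$
The product converges locally uniformly in the disc. Let $Z_k$ be the zero set
of the $k$-th factor. The annuli
$$A_k=\{\tfrac23\,2^{-k}\leq-\log|\zeta|\leq\tfrac43\,2^{-k}\}$$
cover $\{e^{-2/3}\leq|\zeta|<1\}$. On $A_k$, the quantity
$|\zeta/\rho_i|^{8^i}$ is at least $\exp(4^i/3)$ for $i<k$, and at most
$\exp(-4^i/3)$ for $i>k$.

The elementary bound $|1-e^w|\geq c\min(1,\dist(w,2\pi i\Z))$ shows that the
$k$-th factor has modulus at least $c'\dist(\zeta,Z_k)$ on $A_k$, with $c'>0$
independent of $k$. Therefore
$$|\psi(\zeta)|\leq\frac{C\exp(-4^k/12)}{\dist(\zeta,Z_k)},
\qquad\zeta\in A_k.$$
Let the $b_j$ enumerate $\bigcup Z_k$, and put $c_j=\kappa16^{-k}$ when
$b_j\in Z_k$. For small $\kappa>0$, the discs with centres in $Z_k$ are
disjoint and lie in the interior of $A_k$. We have $\sum c_j=\kappa$, and (2)
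and (3) follow from the last estimate.
\end{proof}

By a \emph{similarity} of ratio $\theta$ we mean a map $x\mapsto a+\theta Ux$
with $U$ unitary. The heart of the construction is the next lemma: a bidisc
lies in the hull of finitely many curves and of copies of itself whose total
size is at most one half.

\begin{lemma}\label{key}
There are a bidisc $P=\{|z|\leq1,\ |w|\leq\varepsilon\}$, a finite union
$\Sigma$ of real-analytic closed curves, and similarities $T_1,T_2,\dots$ of
ratios $\theta_i$ with $\sum\theta_i\leq1/2$, such that:
\begin{enumerate}
\item $\dist(T_i(0),\Sigma)\to0$, and $\Sigma$ and all the points $T_i(0)$ lie
in a finite union $W$ of compact smooth real surfaces with boundary;
\item $P$ is contained in the hull of the compact set
$\Sigma\cup\bigcup_iT_i(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (2) with $P+(2,0)$ in place of its first occurrence of $P$. A
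translation of $\Sigma$, $W$ and the $T_i$ then gives the lemma. We shall
choose $R\geq6$ large and afterwards $s\leq1/2$ small. Put
$\varepsilon=s^2$. The letter $C$ denotes constants which depend only on the
data of Lemma~\ref{psi}. Note that $\psi$, $1/\psi$ and $\psi'$ are bounded on
$\{|\zeta|\leq1/2\}$.

\emph{A graph through each point.} For $(z_0,w_0)\in P+(2,0)$ we have
$1\leq|z_0|\leq3$, so the number $w_0z_0^2/(\varepsilon\psi(z_0/R))$ lies in a
fixed disc. Let $\Lambda$ be a finite $R^{-2}$-dense subset of that disc. It
does not depend on $s$. For $\beta\in\Lambda$ and $t\in\C$, put
$$\varphi_\beta(z)=\varepsilon\beta z^{-2}\psi(z/R),\qquad
g(z)=\varphi_\beta(z)+\varepsilon t\,\psi(z/R)\,\psi(s/z).$$
Choose $\beta$ within $R^{-2}$ of the number above. Then there is a $t$ with
$|t|\leq CR^{-2}$ for which $g(z_0)=w_0$.

Let $H$ be the closed annulus $\{s\leq|z|\leq R\}$ with the following open
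discs removed:
$$O_j=\{|z/R-b_j|<\varepsilon R^{-3/2}c_j\},\qquad
I_j=\{|s/z-b_j|<s^{3/2}c_j\}.$$
The $O_j$ lie in $\{R/2<|z|<R\}$ and the $I_j$ in $\{s<|z|<2s\}$, so
$z_0\in H$. The function $g$ is holomorphic in the interior of $H$. By
Lemma~\ref{psi}, parts (2) and (3), it extends continuously to $H$, with $g=0$
on $|z|=R$ and $g=\varphi_\beta$ on $|z|=s$. By the maximum principle,
$(z_0,w_0)$ lies in the hull of the graph of $g$ over $\partial H$. The part
of this graph over the two circles is contained in
$$\Sigma=\{|z|=R,\ w=0\}\cup
\bigcup_{\beta\in\Lambda}\{|z|=s,\ w=\varphi_\beta(z)\}.$$
It remains to cover the graph over the circles $\partial O_j$ and
$\partial I_j$.

\emph{The small circles.} On $\partial O_j$ we have
$|\psi(z/R)|\leq Cc_jR^{3/2}/\varepsilon$ and
$|\beta z^{-2}+t\psi(s/z)|\leq CR^{-2}$. Hence
\begin{equation}\label{outer}
|z-Rb_j|=\varepsilon R^{-1/2}c_j,\qquad|g(z)|\leq CR^{-1/2}c_j.
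\end{equation}
On $\partial I_j$ we have $|z-s/b_j|\leq4s^{5/2}c_j$ and
$|g-\varphi_\beta|\leq C\varepsilon c_js^{-3/2}$. Also
$|\varphi_\beta'|\leq C\varepsilon s^{-3}$ on $I_j$. Since $\varepsilon=s^2$,
this gives
\begin{equation}\label{inner}
|z-s/b_j|\leq4\varepsilon s^{1/2}c_j,\qquad
|g(z)-\varphi_\beta(s/b_j)|\leq Cs^{1/2}c_j.
\end{equation}

The similarity $T(z,w)=(a_1,a_2)+\theta\cdot(w,z)$, which exchanges the two
axes, maps $P$ onto $\{|z-a_1|\leq\theta\varepsilon,\ |w-a_2|\leq\theta\}$.
Let the $T_i$ be the maps of this form with
\begin{align*}
(a_1,a_2)&=(Rb_j,0),&\theta&=CR^{-1/2}c_j&&(j\geq1),\\
(a_1,a_2)&=(s/b_j,\varphi_\beta(s/b_j)),&\theta&=Cs^{1/2}c_j&&
(j\geq1,\ \beta\in\Lambda).
\end{align*}
They do not depend on $(z_0,w_0)$ or on $t$. By (\ref{outer}) and
(\ref{inner}), if $C$ is large enough, the sets $T_i(P)$ cover the rest of the
graph over $\partial H$. Moreover
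$$\sum_i\theta_i\leq C\big(R^{-1/2}+s^{1/2}\,\#\Lambda\big)\sum_jc_j,$$
and this is at most $1/2$ if we choose first $R$ and then $s$.

Finally, (1) holds with $W$ the union of the disc $\{|z|\leq R,\ w=0\}$ and
the graphs of the $\varphi_\beta$ over $\{s\leq|z|\leq2s\}$.
\end{proof}

\begin{lemma}\label{gadget}
There is a compact set $G\subset\C^2$ of finite length with the following
properties. It is the union of countably many real-analytic curves and a set
of length zero. Its hull contains the ball $B(0,2)$. If $A$ has zero area and
$t>0$, then almost every translate of $tG$ is disjoint from $A$.
\end{lemma}

\begin{proof}
Take a closed ball $B$ about the origin, of radius $b$, such that
$P\cup W\subset\frac12B$. Then $T_i(B)\subset B$ for all $i$. Put
$$G_0=B,\qquad G_{k+1}=\Sigma\cup\bigcup_iT_i(G_k),\qquad G=\bigcap_kG_k.$$
The $G_k$ decrease. They are compact, because the balls $T_i(B)$ accumulate
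only on $\Sigma$. For the same reason a point off $\Sigma$ lies in only
finitely many of these balls, which gives $G=\Sigma\cup\bigcup_iT_i(G)$.

If $P\subset\widehat{G_k}$, then every $T_i(P)$ lies in $\widehat{G_{k+1}}$,
and so does $P$, by Lemma~\ref{key}. Hulls commute with decreasing
intersections of compact sets, so $P\subset\widehat G$.

The ratios of all $k$-fold compositions of the $T_i$ have sum at most
$2^{-k}$. The images of $\Sigma$ under all finite compositions thus have
finite total length. The rest of $G$ is covered, for each $k$, by balls whose
radii have sum at most $2^{-k}b$. So it has length zero.

For $0<\delta\leq1$, let $v(\delta)$ be the volume of the
$\delta$-neighbourhood of $G$. If $\theta_i\leq\delta$, then $T_i(G)$ lies
within distance $b\delta$ of $W$. Hence there is a constant $C_1$ with
$$v(\delta)\leq C_1\delta^2+
\sum_{\theta_i>\delta}\theta_i^4\,v(\delta/\theta_i).$$
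For $\delta_0>0$, the finite number
$\mu=\sup_{\delta_0\leq\delta\leq1}v(\delta)/\delta^2$ therefore satisfies
$\mu\leq C_1+\mu/2$. Thus $v(\delta)\leq2C_1\delta^2$ for all $\delta\leq1$.

If $A$ is covered by balls of radii $r_m\leq1$, the difference set $A-G$ has
outer volume at most $2C_1\sum r_m^2$. So $A-G$ has volume zero when $A$ has
zero area, and by scaling so does $A-tG$. A translate $y+tG$ meets $A$ only if
$y\in A-tG$. To finish, dilate $G$ so that its hull contains $B(0,2)$.
\end{proof}

Fix this set $G$, and a number $b$ with $G\subset B(0,b-1)$.

\begin{lemma}\label{cut}
Let $A\subset\C^2$ be a compact set of finite length, and let $\delta>0$.
There is a finite set $E\subset A$ such that, for every small enough $t>0$,
some compact set $A'$ has the following properties.
\begin{enumerate}
\item $A\subset\widehat{A'}$.
\item $A'$ consists of a subset of $A$ and, for each $x\in E$, one translate
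of $tG$ contained in $B(x,bt)$.
\item $A'$ is a finite disjoint union of compact sets of diameter less than
$\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost every real hyperplane in a given direction meets $A$ in a finite set
\cite[Theorem 7.7]{M}. So there is a grid of hyperplanes whose cells have
diameter less than $\delta$ and which meets $A$ in a finite set $E$. The
compact set $A\setminus\bigcup_{x\in E}B(x,t)$ misses the grid, and thus
splits as in (3).

For $x\in E$, choose $y_x\in B(x,t)$ so that $y_x+tG$ misses $A$. The hull of
$y_x+tG$ contains $B(y_x,2t)$, and hence $B(x,t)$. For small $t$ these
translates are pairwise disjoint and have diameter less than $\delta$. Let
$A'$ be their union with $A\setminus\bigcup_{x\in E}B(x,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cantor}]
Start with $A_0=G$. Obtain $A_{k+1}$ from $A_k$ by Lemma~\ref{cut}, with
$\delta=1/(k+1)$, a finite set $E_k$ and a parameter $t_k$. Put $r_k=bt_k$. We
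choose $t_k$ so small that $r_k\,\#E_k\leq2^{-k}$ and, for $k\geq1$, so that
$r_k\leq r_{k-1}/2$ and the pieces of $A_k$ in Lemma~\ref{cut}(3) are more
than $4r_k$ apart.

Let $U_k$ be the closed $2r_k$-neighbourhood of $A_k$. As $A_{k+1}$ lies
within $r_k$ of $A_k$, the $U_k$ decrease. Put $Y_0=\bigcap U_k$. The hull of
each $U_k$ contains $\widehat G$, so the hull of $Y_0$ does too. The
components of $U_k$ have diameter at most $1/k+4r_k$, so $Y_0$ is totally
disconnected.

The points which lie within $2r_k$ of $E_k$ for infinitely many $k$ form a set
of length zero, since $\sum r_k\,\#E_k<\infty$. Let $y$ be any other point of
$Y_0$, so that $\dist(y,E_k)>2r_k$ for all $k\geq k_0$. For such $k$, a
nearest point of $A_{k+1}$ is within $2r_{k+1}\leq r_k$ of $y$. It is not in
any of the new translates, so it belongs to $A_k$. Thus
$\dist(y,A_k)\leq\dist(y,A_{k+1})$ for $k\geq k_0$. These distances tend to
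zero, and therefore $y\in A_{k_0}$.

Up to a set of length zero, then, $Y_0$ is covered by $G$ and by $\#E_k$
translates of $t_kG$ for each $k$. As $\sum t_k\,\#E_k<\infty$, the set $Y_0$
has finite length, and it lies on countably many real-analytic curves apart
from a set of length zero.

Let $Y$ be the perfect kernel of $Y_0$, so that $Y_0\setminus Y$ is countable.
By Theorem~\ref{hull}.A with $X=\widehat Y$, the hull of $\widehat Y\cup Y_0$
differs from $\widehat Y$ by a countable set and an analytic curve. Hence the
closed set $\widehat Y$ contains a dense subset of $B(0,2)$, and so the whole
ball. In particular $Y$ is not empty, and it is a Cantor set.
\end{proof}

The set $Y$ is closed, has finite length, and satisfies $\check H^1(Y)=0$. Yet
polynomials are not dense in $\mathcal C(Y)$, since $Y$ is not polynomially
convex. Regarding $\C^2$ as a subspace of $\C^n$, we conclude that
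connectedness cannot be deleted from the theorem of Gauthier and Zeron in any
dimension $n\geq2$. If connectedness is kept, locally finite length cannot be
relaxed to $\sigma$-finite length, even for arcs.

\begin{example}
There is an arc going to infinity in $\C^2$ which is the union of $Y$ and
countably many line segments, and on which not every continuous function can
be uniformly approximated by entire functions.
\end{example}

\begin{proof}
Let $h$ be a homeomorphism of the middle-third Cantor set onto $Y$. We treat
the gaps $(u,v)$ one at a time. Join $h(u)$ to $h(v)$ by two non-collinear
segments, through a vertex $q$ with $|q-h(u)|<|h(v)-h(u)|$. The set built so
far has finite length, so the cones over it with vertices $h(u)$ and $h(v)$
have volume zero. For almost every $q$, the new segments therefore meet that
set only at $h(u)$ and $h(v)$. Their diameters tend to zero, so $h$ extends to
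an embedding of $[0,1]$.

In the same way, attach two disjoint rays at the end points. The resulting arc
contains $Y$, and uniform approximation on it would make polynomials dense in
$\mathcal C(Y)$.
\end{proof}

This arc is covered by countably many rectifiable curves and one set of length
zero. So in Corollary~\ref{cases}(iii) the sets of length zero must be
compact. We do not know whether Corollary~\ref{cases}(iii) extends from arcs
to all dendrites, and we have no geometric description of the polynomially
convex sets among all compact sets of finite length.

\end{document}
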